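\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\loc}[1]{\Vert #1 \Vert_{\mathrm{loc}}}
\newcommand{\sprod}[1]{\langle #1 \rangle}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Diag}{Diag}
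\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{Sparse Blind Deconvolution and Demixing Without Random Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $r$ filters of length $k$ and $r$ sparse signals from one sum of convolutions of length $q$. The convex theory of this problem assumes that the signals are encoded by random matrices, and it needs about $ks$ measurements for $s$ nonzero coefficients. We remove the encoding, let the signals be random spike trains, and give a polynomial-time algorithm for exact recovery. For $r=1$ and Bernoulli--Gaussian spikes, it succeeds for \emph{every} nonzero filter and \emph{every} spike density bounded away from one. Earlier global guarantees needed a density below $k^{-1/2}$ and excluded highly coherent filters. For $r\geq 2$, it succeeds for incoherent filters, in particular for random ones, with a constant times $q/\log q$ spikes in total. In both cases $q$ has to exceed a fixed polynomial in $k$ and $r$, and no condition number enters. If the amplitudes are bounded away from zero, this requirement is $q\geq k\sqrt{s}$, up to a power of $r\log q$.
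\end{abstract}

\section{Introduction}

We are given a vector $v\in\R^q$ of the form
\begin{align}\label{eq:model}
 v=\sum_{i\in[r]} w_i*z_i .
\end{align}
Here $*$ is cyclic convolution on $\Z_q$ and $[r]=\{1,\dots,r\}$. The \emph{filters} $w_i$ vanish outside $\{0,\dots,k-1\}$, and the \emph{signals} $z_i$ have $s$ nonzero entries altogether. Sparse blind deconvolution and demixing is the task of finding all $w_i$ and $z_i$. There are $s+rk$ continuous unknowns, and one would like an efficient method that works when $q$ is of that order.

The convex theory treats a modified problem. Each sparse vector is multiplied by a known random matrix, the \emph{code}, before it is convolved. The problem is then lifted to the recovery of column-sparse matrices (Ling and Strohmer 2015 \cite{LS}). For Gaussian codes and any $r$, it is shown in (Flinth 2016 \cite{Flinth}) that $\ell_{1,2}$-minimization succeeds with $ks$ measurements, up to logarithms. That paper points out two limitations. The product $ks$ is far above the dimension of the problem, and the proof does not reach structured codes. The second limitation is serious outside of communications. In spike sorting, seismology and microscopy nobody encodes the signal, and one faces \eqref{eq:model} as it stands.

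We address both limitations by solving \eqref{eq:model} with no code. The randomness is placed in the signals: each entry of each $z_i$ is nonzero with probability $\theta$, so that $s\approx r\theta q$. This is the usual model of short-and-sparse deconvolution ($r=1$) and of convolutional dictionary learning ($r\geq2$). Once $q$ exceeds a fixed polynomial in $k$ and $r$, we obtain exact recovery in polynomial time in the following cases.
\begin{itemize}
\item $r=1$, the amplitudes are Gaussian, the filter is \emph{any} nonzero vector, and $s\leq(1-\gamma)q$ for an arbitrary fixed $\gamma>0$.
\item $r\geq 2$, the filters satisfy an incoherence condition that holds for random filters, and $s\leq cq/\log q$.
\end{itemize}
For long signals, the number of measurements thus exceeds the number of unknowns by a factor arbitrarily close to one in the first case, and by one logarithm in the second.

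A short filter need not be invertible, and it can be exponentially ill conditioned, as the coefficient vector of $(1+x)^{k-1}$ is. We show that a bank of short filters, computed from $v$, nevertheless makes the spectrum almost flat. After this step, every single filter is nearly orthogonal to its shifts. We then estimate the filters from fourth-order statistics, and use sparsity to turn the estimate into an exact solution.

Earlier work is reviewed next. Section \ref{sec:main} contains the assumptions, the theorem, and the algorithm together with the main lemmas. The lemmas are proved in Section \ref{sec:proofs}.

\subsection{Related work}

Lifting with random codes goes back to (Ahmed, Recht and Romberg 2014 \cite{ARR}). Near-optimal demixing without sparsity is due to (Jung, Krahmer and St\"oger 2018 \cite{JKS}). Sparse filters are treated in (Flinth, Roth and Wunder 2022 \cite{FRW}), and modulated inputs in (Hameed and Ahmed 2026 \cite{HA}). All of these results need a known random operation between signal and filter.

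For $r=1$ without codes, the closest work is (Kuo, Zhang, Lau and Wright 2019 \cite{Kuo}), which followed an approximate recovery result in (Zhang, Kuo and Wright 2018 \cite{ZKW}). It proves exact recovery of Bernoulli--Gaussian signals for $q\geq\mathrm{poly}(k)$ and
\[
 \theta\lesssim \frac{1}{(k\sqrt{\mu}+\sqrt k)\log^2k},
\]
where $\mu$ is the largest correlation between the normalized filter and its shifts. This gives about $k^{-3/4}$ for a random filter, and never more than $k^{-1/2}$. The authors name the exclusion of highly coherent low-pass filters as one of their main limitations. Constant densities were known under other assumptions. In (Sun and Donoho 2021 \cite{SD}), the filter has an exactly or approximately short inverse and a good initial guess is supplied. In (Qu, Li and Zhu 2019 \cite{QLZ}; Shi and Chi 2019 \cite{SC}), one observes many convolutions with the same invertible filter, and their number depends on its condition number.

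For $r\geq2$, a cumulant method without a recovery guarantee was proposed in (Huang and Anandkumar 2015 \cite{HuA}). The closest result is (Qu, Zhai, Li, Zhang and Zhu 2019 \cite{Qu}). It finds approximate filters from many independent observations, assuming a bounded condition number and incoherence after whitening. Our assumption (b) below is a condition of the latter type. We know of no earlier theorem that gives exact recovery for $r\geq 2$ at nearly linear sparsity.

Several of our tools come from elsewhere. Deconvolution by fourth moments is classical (Wiggins 1978 \cite{Wig}; Donoho 1981 \cite{Don}; Shalvi and Weinstein 1990 \cite{SW}); for recent work on estimating banded cumulants, see (Tang, Zhang, Han and Wu 2026 \cite{TZHW}). Our whitening weight is, up to scale, the reciprocal of the spectral estimate in (Capon 1969 \cite{Capon}). Tensor methods learn unstructured dictionaries approximately from independent samples (Barak, Kelner and Steurer 2015 \cite{BKS}; Ma, Shi and Steurer 2016 \cite{MSS}). We take Gaussian rounding from these papers, and the device of first enforcing norm bounds on the estimated tensor from (Schramm and Steurer 2017 \cite{SS}). Passing from order four to order six appears, with a different construction, in (Hopkins, Schramm and Shi 2019 \cite{HSS}). Our removal of cross terms resembles (Anandkumar, Ge and Janzamin 2014 \cite{AGJ}). The dual certificate follows (Cand\`es and Plan 2009 \cite{CP}; Wainwright 2009 \cite{Wai}).

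\section{Main Result}\label{sec:main}

We write $\hat x(\omega)=\sum_t x(t)e^{-2\pi\mathrm{i}\omega t/q}$ for $\omega\in\Z_q$. The symbol $\norm{\cdot}$ is the Euclidean norm of a vector or of a tuple of vectors, and the operator norm of a linear map. Intervals are intervals of integers, read modulo $q$.

If $r\geq2$, the filters must differ from each other in some sense. We measure this by their correlations after ideal whitening,
\[
 \Pi_{il}(t)=\frac1q\sum_{\omega\in\Z_q}\frac{\overline{\hat w_i(\omega)}\,\hat w_l(\omega)}{\sum_{m\in[r]}\abs{\hat w_m(\omega)}^2}\,e^{2\pi\mathrm{i}\omega t/q}.
\]
Where the denominator vanishes, the quotient is read as $1/r$ for $i=l$ and as $0$ otherwise. Fix $\gamma\in(0,\frac14]$, let $q\geq3$, and put
\[
 \Lambda=\lceil r\log q\rceil,\qquad \delta=\Lambda^{-C}.
\]
The large integer $C$ and the small number $c>0$ below depend only on $\gamma$. Our assumptions are as follows.

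\begin{enumerate}[(a)]
\item {\bf Spike statistics.} The entries of the $z_i$ are independent copies of $\chi g$. Here $\chi$ is Bernoulli with mean $\theta$, and $g$ is independent of $\chi$, symmetric and almost surely nonzero, with
\[
 \E g^2=1,\qquad \E e^{\gamma g^2}\leq2,\qquad \abs{\E g^4-3\theta}\geq\gamma .
\]
\item {\bf Filters.} The $w_i$ are fixed, nonzero and supported in $[0,k)$. We have $\gamma\leq r\Pi_{ii}(0)\leq1/\gamma$ for all $i$, and $\abs{\Pi_{il}(t)}\leq\delta$ whenever $i\neq l$ or $t\neq0$.
\item {\bf Density.} $1/k\leq\theta\leq1-\gamma$ and $(r-1)\,\theta\log q\leq c$.
\item {\bf Length.} $q\geq\delta^{-6}\,\theta k^2/\tau^2$ for some $\tau\in(0,1]$ with $\theta k\,\PP(\abs{g}<\tau)\leq\delta^3$.
\end{enumerate}

For $r=1$ we have $\Pi_{11}(0)=1$ and $\Pi_{11}(t)=0$ for $t\neq 0$, so (b) holds for every nonzero filter of length $k$. Since $k$ is only an upper bound on the length, $\theta\geq1/k$ can be arranged by increasing $k$.

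Order, shifts and scales cannot be recovered. We call $(\tilde w,\tilde z)$ a \emph{version} of $(w,z)$ if
\[
 \tilde w_i=\alpha_i\,w_{\pi(i)}(\cdot-t_i),\qquad \tilde z_i=\alpha_i^{-1}z_{\pi(i)}(\cdot+t_i)
\]
for a permutation $\pi$, shifts $t_i$, and scalars with $\frac12\leq\abs{\alpha_i}\leq2$. By \emph{polynomial time} we mean polynomially many steps, each of which is a Gaussian draw, a standard operation of linear algebra, or a semidefinite program of polynomial size. As is customary, we regard these steps as carried out exactly. To describe the effect of noise, let
\[
 \norm{p}_w^2=\sum_{i\in[r]}\norm{p*w_i}^2,\qquad h=\min\{\norm{p}_w:\ \norm{p}=1,\ \supp p\subseteq[0,k/\delta)\}.
\]
We have $h>0$, because a product of nonzero polynomials is nonzero, and $h\leq\norm{w}$.

\begin{theo}\label{th:main}
For every $\gamma\in(0,\frac14]$ there are constants $c,C$ and a randomized algorithm with the following property. It receives $v$, the parameters $r,k,\theta,\tau,\E g^4$, and an accuracy $\varepsilon\in(0,1)$, and it runs in time polynomial in $q$ and $\log(1/\varepsilon)$. Under assumptions (a) to (d), with probability at least $1-1/q$, its output $(w^\sharp,z^\sharp)$ satisfies
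\[
 \norm{w^\sharp-\tilde w}\leq\varepsilon\norm{\tilde w},\qquad \norm{z^\sharp-\tilde z}_\infty\leq\varepsilon,\qquad \supp z^\sharp\subseteq\supp\tilde z
\]
for a version $(\tilde w,\tilde z)$ of $(w,z)$. The version and the event do not depend on $\varepsilon$.

If the input is $v+\nu$ with $\norm{\nu}\leq q^{-4}h\,\varepsilon$, the same three conclusions hold for some version, with the same probability. The noise $\nu$ may depend on $z$.
\end{theo}

The exponent of the running time depends on $\gamma$, but not on $r$. For standard Gaussian $g$ we have $\E g^4-3\theta=3(1-\theta)$, and we may take $\tau=\delta^3/(\theta k)$. This gives the following special case.

\begin{cor}\label{cor:one}
Let $w\neq0$ be any filter of length $k$, and let $z$ be Bernoulli--Gaussian with $1/k\leq\theta\leq1-\gamma$. If $q\geq k(\theta k)^3\lceil\log q\rceil^{12C}$, then $w$ and $z$ are recovered from $w*z$ in the sense of Theorem \ref{th:main}.
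\end{cor}

For $r\geq 2$, assumption (b) is generic, even when $r$ grows like a small power of $k$.

\begin{prop}\label{prop:random}
Let $\delta^{-5}\leq k\leq q$. Filters with independent $N(0,1/k)$ entries on $[0,k)$ satisfy (b) with probability at least $1-1/q$.
\end{prop}

Note also that $\Pi$ does not change when all filters are convolved with a common invertible blur, however ill conditioned it is.

\begin{rem}
Put $s=r\theta q$, and suppose that $\abs{g}$ is bounded below by a constant, as for a finite alphabet. Then (d) and the upper bounds in (c) follow from
\[
 q\gtrsim s\log q+k\sqrt{s}\;(r\log q)^{O(1)} .
\]
This should be compared with $q\gtrsim ks$, up to logarithms, in \cite{Flinth}. The first term dominates when $s\geq k^2(r\log q)^{O(1)}$.

For Gaussian amplitudes, the density conditions leave little room. If $r\theta>1$, there are typically more unknown amplitudes than measurements. If $r=\theta=1$, a filter and its time reversal give the same distribution of $v$.

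The theorem also has limits. It concerns random signals without codes, so it does not improve the bound of \cite{Flinth} for fixed signals with Gaussian codes. We do not know whether (d) is optimal. The exponents are large, and the admissible noise is small.
\end{rem}

\subsection{Outline of the proof}

From now on, $a\lesssim b$ means $a\leq C'b$, and $a\lap b$ means $a\leq\Lambda^{C'}b$. In both cases $C'$ depends only on $\gamma$, and not on $c$ or $C$. We choose $c$ after these constants, and $C$ last. Hence a quantity that is $\lap\delta^{1/4}$ may be assumed smaller than any prescribed $\Lambda^{-C'}$, and $q$ may be assumed large. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $q^{-C_0}$, where the absolute constant $C_0$ can be prescribed at the expense of the other constants. Put
\[
 N=k/\delta,\qquad L=N-k+1,\qquad M=k/\delta^2,\qquad W=[-M,M],\qquad \eta=\sqrt{M/q}.
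\]
Assumptions (c) and (d) give
\begin{align}\label{eq:scales}
 q^{-1/2}\leq\eta\leq\sqrt{\theta M}\,\eta\leq\tau\delta .
\end{align}
Let $J=[r]\times\Z_q$, so that $z\in\R^J$, and let $\calS=\supp z$. The vectors supported in $\calS$ form the space $\R^\calS$. For a tuple $u=(u_i)_{i\in[r]}$ of scalar or vector-valued filters, define
\[
 D(u)x=\sum_{i\in[r]}u_i*x_i,\qquad x\in\R^J .
\]
The algorithm has five steps.

\paragraph{Step 1: whitening.} Choose a basis $p_1,\dots,p_L$ of the filters supported in $[0,L)$ that is orthonormal for the quadratic form $p\mapsto\norm{p*v}^2/(\theta q)$. In the space $\calH$ of $\R^L$-valued functions on $\Z_q$, put
\[
 y=\sqrt{r/N}\,(p_\ell*v)_{\ell\in[L]},\qquad b_i=\sqrt{r/N}\,(p_\ell*w_i)_{\ell\in[L]} .
\]
Then $y=Dz$ with $D=D(b)$, and $b_i$ is supported in $[0,N)$. The columns of $D$ are the \emph{atoms} $a_{(i,t)}=b_i(\cdot-t)$, and $G=D^*D$ is their Gram matrix. For the analysis, define $b^\circ,D^\circ,G^\circ$ in the same way from a fixed basis $(p_\ell^\circ)$ that is orthonormal for $\norm{\cdot}_w$. These objects are deterministic.

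\begin{lem}\label{lem:white}
We have $0\preceq G^\circ\preceq r\id$ and $\abs{G^\circ_{(i,t),(l,t')}-r\Pi_{il}(t-t')}\leq r\delta$. W.h.p., $b_i=Ob_i^\circ$ for all $i$, where $O$ is an $L\times L$ matrix, acting pointwise, with $\norm{O^*O-\id}\lap\eta$. In that case $\norm{G-G^\circ}\lap\eta$ and
\begin{align}\label{eq:atoms}
 \norm{D}^2\leq2r,\qquad \gamma/2\leq\norm{a_j}^2\leq2/\gamma,\qquad \abs{\sprod{a_j,a_l}}\lap\delta\quad(j\neq l).
\end{align}
\end{lem}

\paragraph{Step 2: cumulants.} Let $(\xi_t)_{t\in\Z_q}$ be vectors and $\Sigma=\frac1q\sum_t\xi_t\xi_t^*$. Their empirical fourth cumulant is the self-adjoint operator on matrices given by
\[
 \calK_\xi(X)=\frac1q\sum_t\sprod{\xi_t\xi_t^*-\Sigma,X}(\xi_t\xi_t^*-\Sigma)-\Sigma(X+X^*)\Sigma .
\]
Take $\xi_t=1_W\,y(\cdot+t)$ and $\kappa=\theta(\E g^4-3\theta)$, and put $\widehat T_W=\kappa^{-1}\calK_\xi$. This operator acts on the space $\calX$ of matrices over $\calH$, which carries the Frobenius norm. For a translate $W'$ of $W$, let $\widehat T_{W'}$ be the correspondingly translated operator. Put
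\[
 \widehat T=\frac1{\abs{W}}\sum_{t\in\Z_q}\widehat T_{t+W},\qquad T(X)=\sum_{j\in J}\sprod{A_j,X}A_j,\qquad A_j=a_ja_j^* .
\]

\begin{lem}\label{lem:cum}
W.h.p., $\norm{\widehat T-T}\lap\delta$, and the following holds for all $i$ and all $W'=t+W$ with $\abs{t}<N$. If $f\in\calH$ is supported in $W'$ and $\norm{f-b_i}\leq1$, then
\begin{align}\label{eq:fine}
 \Big\Vert\widehat T_{W'}(ff^*)f-1_{W'}\sum_{j\in J}\sprod{a_j,f}^3a_j\Big\Vert\lap\eta+\delta\norm{f-b_i}.
\end{align}
\end{lem}

\paragraph{Step 3: a first estimate.} We extract one atom of each filter from $\widehat T$.

\begin{lem}\label{lem:decomp}
Suppose that \eqref{eq:atoms} holds and $\norm{\widehat T-T}\lap\delta$. A randomized polynomial-time procedure computes vectors $f_1,\dots,f_r$ from $\widehat T$ such that w.h.p., after renumbering and changing signs, $\norm{f_i-b_i(\cdot-t_i)}\lap\delta^{1/3}$ for some $\abs{t_i}<N$.
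\end{lem}

The remaining steps work with filters supported in $W$. They commute with renumbering, with sign changes, and with shifting a filter together with its window. For the analysis we may therefore assume that $\norm{f_i-b_i}\lap\delta^{1/3}$, and that the window of the $i$th filter is $W_i=W-t_i$. Note that $[0,N)\subseteq W_i\subseteq[-2M,2M]$. Let
\[
 \calB=\{u\in\calH^r:\ \supp u_i\subseteq W_i\text{ for all }i\},\qquad \calC=\{u\in\calB:\ \norm{D(u)}^2\leq4r\}.
\]
The set $\calC$ is convex and contains $b$. Projecting onto it is a semidefinite program.

\paragraph{Step 4: removing the bias.} Start with the projection of $(f_i)$ onto $\calC$. Given $b'\in\calC$, with atoms $a'_j$, compute
\[
 \psi_i=\widehat T_{W_i}(b_i'b_i'^*)b_i'-1_{W_i}\sum_{j\neq(i,0)}\sprod{a_j',b_i'}^3a_j' ,
\]
and replace $b'$ by the projection of $(\sprod{\psi_i,b_i'}^{-3/4}\psi_i)_{i\in[r]}$ onto $\calC$. Let $b^{(0)}$ be the result of $\lceil\log_2q\rceil$ such updates.

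\begin{lem}\label{lem:refine}
On the events of the three preceding lemmas, $\norm{b^{(0)}-b}\lap\eta$.
\end{lem}

\paragraph{Step 5: exact recovery.} We fix the scales by allowing only corrections from
\[
 \calB'=\{u\in\calB:\ \sprod{u_i,b_i^{(0)}}=0\text{ for all }i\}.
\]
The matching version of the truth is $\tilde b_i=\alpha_ib_i$, $\tilde w_i=\alpha_iw_i$, $\tilde z_i=z_i/\alpha_i$, where $\alpha_i=\norm{b_i^{(0)}}^2/\sprod{b_i,b_i^{(0)}}$. By Lemma \ref{lem:refine}, $\abs{\alpha_i-1}\lap\eta$, and $\tilde b$ lies in the convex set $\calC'=\calC\cap(b^{(0)}+\calB')$. Put
\[
 \epsilon_n=2^{-n}\Lambda^{C_1}\eta,\qquad \lambda_n=\Lambda^{C_2}\sqrt{\theta M}\,\epsilon_n,
\]
and iterate for $n=0,1,\dots$
\begin{align}
 x^{(n)}&=\argmin_{x\in\R^J}\ \tfrac12\norm{y-D(b^{(n)})x}^2+\lambda_n\norm{x}_1,\label{eq:lasso}\\
 u^{(n)}&=\argmin_{u\in\calB'}\ \dist\big(y-D(u)x^{(n)},\ D(b^{(n)})\,\R^{\supp x^{(n)}}\big).\label{eq:ls}
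\end{align}
Here $b^{(n+1)}$ is the projection of $b^{(n)}+u^{(n)}$ onto $\calC'$. Finally, let $w^{(n)}$ minimize $\norm{v-D(w')x^{(n)}}$ over all tuples $w'$ of scalar filters with $\supp w_i'\subseteq W_i$.

\begin{lem}\label{lem:exact}
For suitable $C_1,C_2$ depending only on $\gamma$, the following holds w.h.p.\ for all $n\geq0$:
\[
 \norm{b^{(n)}-\tilde b}\leq\epsilon_n,\quad \supp x^{(n)}\subseteq\calS,\quad \norm{x^{(n)}-\tilde z}_\infty\lap\lambda_n,\quad \norm{w^{(n)}-\tilde w}\lap\lambda_n\norm{\tilde w}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Run the five steps, and return $(w^{(n)},x^{(n)})$ for the first $n$ with $\epsilon_n\leq\varepsilon/q$. The events of the five lemmas hold simultaneously with probability at least $1-1/q$. By \eqref{eq:scales}, $\lambda_n\lap\delta\varepsilon$, so Lemma \ref{lem:exact} gives the asserted errors. We have $n\lesssim\log(q/\varepsilon)$, and all dimensions are polynomial in $q$ because $r,L,M\leq q$. The changes needed for noisy data are given in Section \ref{sec:noise}.
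\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Tools from Random Matrix Theory}

We use three published bounds. The first two are from (Tropp 2012 \cite{Tropp12}), and the third follows from (Tropp 2008 \cite[Theorem 1.1]{Tropp08}).

\begin{theo}\label{th:tools}
\begin{enumerate}[(i)]
\item Let $Y_m$ be independent centered $n_1\times n_2$ matrices with $\norm{Y_m}\leq R$. Let $\sigma^2$ bound the norms of $\sum\E Y_mY_m^*$ and $\sum\E Y_m^*Y_m$. Then
\[
 \PP\Big(\Big\Vert\sum Y_m\Big\Vert\geq t\Big)\leq(n_1+n_2)\exp\Big(-\frac{t^2/2}{\sigma^2+Rt/3}\Big).
\]
\item Let $Y_m$ be fixed symmetric $n\times n$ matrices with $\norm{\sum Y_m^2}\leq\sigma^2$, and let $\xi_m$ be independent standard Gaussians. Then $\PP(\norm{\sum\xi_mY_m}\geq t)\leq2n\,e^{-t^2/(2\sigma^2)}$.
\item Let $H$ be a symmetric $n\times n$ matrix with zero diagonal. Let $U$ contain each index independently with probability $\vartheta$. For $p\geq\max(2,2\log n)$ and an absolute constant $C'$,
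\[
 (\E\norm{H_{UU}}^p)^{1/p}\leq C'\Big(p\max_{j,l}\abs{H_{jl}}+\sqrt{\vartheta p}\,\max_j\norm{He_j}+\vartheta\norm{H}\Big).
\]
\end{enumerate}
\end{theo}

Our statistics are sums over overlapping windows. The next lemma handles their dependence.

\begin{lem}\label{lem:blocks}
Let $1\leq\ell\leq q$ and $R\geq1$. For $t\in\Z_q$, let $F_t$ be a random matrix determined by the entries of $z$ within distance $\ell$ of $t$. Suppose that the dimensions and $\E\norm{F_t}^2$ are at most $q^{O(1)}$, and that w.h.p.\ $\norm{\sum_{t\in I}F_t}\lap R$ for all intervals $I$ of length at most $2\ell$. Then w.h.p.
\[
 \Big\Vert\sum_t(F_t-\E F_t)\Big\Vert\lap R\sqrt{q/\ell}.
\]
If all $F_t$ are positive semidefinite, the left side is also $\lap R+(R\,\norm{\sum_t\E F_t})^{1/2}$.
\end{lem}

\begin{proof}
Split $\Z_q$ into intervals with lengths between $\ell$ and $2\ell$. Color them greedily with five colors, so that at least two intervals lie between any two of the same color. The sums of $F_t$ over the intervals of one color are then independent. Replace each of them by zero if its norm exceeds the assumed bound. W.h.p.\ nothing changes. By Cauchy--Schwarz, the expectations change by at most $1$ in total. Now center the sums and apply Theorem \ref{th:tools}(i) to each color. In general $\sigma^2\lap R^2q/\ell$. In the semidefinite case, $Y^2\preceq\norm{Y}Y$ gives $\sigma^2\lap R\norm{\sum_t\E F_t}$.
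\end{proof}

We also need two local measures of size. With $I$ ranging over the intervals of length at most $M$, let
\[
 \loc{x}=\max_I\norm{1_Ix},\qquad [x]=(\theta M)^{-1/2}\max_{i,I,\omega}\abs{\widehat{1_Ix_i}(\omega)} .
\]
The first is defined for any vector-valued function on $\Z_q$, the second for $x\in\R^J$. If an operator $B$ has bandwidth $nM$, that is, it couples only positions at distance at most $nM$, then
\begin{align}\label{eq:band}
 \loc{Bx}\leq\sqrt{2n+1}\,\norm{B}\,\loc{x}.
\end{align}
Let $u$ be a tuple of filters supported in $[-4M,4M]$. On an interval of length $M$, the function $D(u)x$ depends on $x$ through only nine such intervals. Parseval's identity therefore gives
\begin{align}\label{eq:flat}
 \loc{D(u)x}\lap\sqrt{\theta M}\,[x]\,\norm{u},\qquad \norm{D(u)x}\lap\sqrt{\theta q}\,[x]\,\norm{u}.
\end{align}
The second bound follows from the first by summing over intervals.

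Since $\theta M\geq1$, w.h.p.\ every interval of length $M$ contains $\lap\theta M$ elements of $\calS$, and $\norm{z}_\infty\lap1$. Conditioning on the moduli of the entries and applying Hoeffding's inequality to the signs, we get w.h.p.
\begin{align}\label{eq:zflat}
 \loc{z}^2\lap\theta M,\qquad [z]\lap1 .
\end{align}
On the same event, every $x\in\R^\calS$ obeys $\norm{1_Ix}_1\lap\sqrt{\theta M}\,\norm{1_Ix}$. The argument for \eqref{eq:flat} then gives
\begin{align}\label{eq:onS}
 [x]\lap\loc{x},\qquad \norm{D(u)x}\lap\sqrt{\theta M}\,\norm{u}\,\norm{x}\qquad(x\in\R^\calS).
\end{align}
Finally, for any two tuples $u,u'$, moving the shift from one factor to the other shows that
\begin{align}\label{eq:swap}
 \norm{D(u)^*u_i'}^2=\sum_{l,t}\sprod{u_l,u_i'(\cdot+t)}^2\leq\norm{D(u')}^2\norm{u}^2 .
\end{align}

\subsection{Whitening and Cumulants}

We prove concentration for the windows of $z$, and only afterwards apply the filters. This is why no condition number appears. Let $\zeta_t$ be the restriction of $z(\cdot+t)$ to $[-2M,2M]$, a vector of dimension $r(4M+1)$. Put
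\[
 \Sigma=\frac1q\sum_t\zeta_t\zeta_t^*,\qquad \calE=\kappa^{-1}\calK_\zeta-\Diag,
\]
where $\Diag$ sets the off-diagonal entries of a matrix to zero.

\begin{lem}\label{lem:moments}
W.h.p., $\norm{\Sigma-\theta\id}\lap\theta\eta$ and $\norm{\calE}\lap\delta$. For each fixed unit vector $\phi$, w.h.p.\ $\norm{\calE(\phi\phi^*)\phi}\lap\eta$.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:blocks} three times with $\ell=2M$. Let $I$ be an interval of length at most $4M$. The function $t\mapsto\sprod{\phi,\zeta_t}$ equals $D(u)z$, where $u$ is the time reversal of $\phi$. By \eqref{eq:flat} and \eqref{eq:zflat},
\begin{align}\label{eq:blockcov}
 \Big\Vert\sum_{t\in I}\zeta_t\zeta_t^*\Big\Vert\lap\theta M .
\end{align}
The first claim follows with $R=\theta M$.

For the third claim, note that
\[
 \calK_\zeta(\phi\phi^*)\phi=\frac1q\sum_t\sprod{\phi,\zeta_t}^3\zeta_t-3\sprod{\phi,\Sigma\phi}\Sigma\phi,\qquad \E\sprod{\phi,\zeta_t}^3\zeta_t=\kappa\Diag(\phi\phi^*)\phi+3\theta^2\phi .
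\]
The entries of $z$ are subgaussian, so w.h.p.\ $\max_t\abs{\sprod{\phi,\zeta_t}}\lap1$. By \eqref{eq:blockcov} and Cauchy--Schwarz, $\norm{\sum_{t\in I}\sprod{\phi,\zeta_t}^3\zeta_t}\lap\theta M$. The average thus deviates from its mean by $\lap\theta\eta$. Now use the first claim and $\abs{\kappa}\geq\gamma\theta$.

For the second claim, put $Z_t=\zeta_t\zeta_t^*-\theta\id$ and $F_t(X)=\sprod{Z_t,X}Z_t$. Then $F_t\succeq0$ and $\E F_t(X)=\kappa\Diag X+\theta^2(X+X^*)$, so $\norm{\E F_t}\lesssim\theta$. Moreover,
\[
 \sum_{t\in I}\sprod{Z_t,X}^2\leq2\max_t\norm{\zeta_t}^2\sum_{t\in I}\norm{X\zeta_t}^2+2\abs{I}\theta^2(\operatorname{tr}X)^2\lap\theta^2M^2\norm{X}_F^2 .
\]
The semidefinite case of Lemma \ref{lem:blocks} and \eqref{eq:scales} give
\[
 \Big\Vert\frac1q\sum_tF_t-\E F_0\Big\Vert\lap\frac{\theta^2M^2}{q}+\theta\sqrt{\frac{\theta M^2}{q}}\leq2\theta\delta .
\]
Centering by $\Sigma$ instead of $\theta\id$ changes $\frac1q\sum_tF_t$ by an operator of norm $\norm{\Sigma-\theta\id}_F^2\lap M\theta^2\eta^2\leq\theta\delta$. The map $X\mapsto\Sigma(X+X^*)\Sigma$ differs from $X\mapsto\theta^2(X+X^*)$ by $\lap\theta^2\eta$. Division by $\kappa$ completes the proof.
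\end{proof}

The first claim of the lemma says that all tuples $u$ of scalar filters supported in $[-2M,2M]$ satisfy
\begin{align}\label{eq:iso}
 \big\vert\,\norm{D(u)z}^2-\theta q\norm{u}^2\big\vert\lap\eta\,\theta q\norm{u}^2 .
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:white}]
Put
\[
 \rho(\omega)=\frac1N\sum_{\ell\in[L]}\abs{\hat p^\circ_\ell(\omega)}^2\sum_{i\in[r]}\abs{\hat w_i(\omega)}^2 .
\]
The matrix $G^\circ$ is block circulant. Its symbol at $\omega$ is $r\rho(\omega)$ times the $r\times r$ matrix of quotients in the definition of $\Pi$. That matrix lies between $0$ and $\id$.

Fix $\omega$. There is a complex combination $p$ of the $p_\ell^\circ$ with $\norm{p}_w=1$ and $\abs{\hat p(\omega)}^2=\sum_\ell\abs{\hat p_\ell^\circ(\omega)}^2$. Each $p*w_i$ has at most $N$ nonzero entries, so Cauchy--Schwarz gives
\[
 \rho(\omega)=\frac1N\sum_i\abs{\widehat{p*w_i}(\omega)}^2\leq\sum_i\norm{p*w_i}^2=1 .
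\]
On the other hand, Parseval's identity gives $\frac1q\sum_\omega\rho(\omega)=\frac1N\sum_\ell\norm{p_\ell^\circ}_w^2=L/N\geq1-\delta$. Hence $1-\rho$ is nonnegative and has mean at most $\delta$. This proves both claims on $G^\circ$.

Apply \eqref{eq:iso} to $u=(p*w_i)_i$ for all $p$ supported in $[0,L)$. It shows that the Gram matrix $\Xi$ of $(p_\ell^\circ)$ for the form $\norm{p*v}^2/(\theta q)$ satisfies $\norm{\Xi-\id}\lap\eta$. In particular, the form is positive definite. Write $p_\ell=\sum_mO_{\ell m}p_m^\circ$. Then $O\Xi O^*=\id$, so $O^*O=\Xi^{-1}$. Since $G-G^\circ=D^{\circ*}(O^*O-\id)D^\circ$, the remaining claims follow from (b) and $\eta\leq\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cum}]
Let $D_W$ be $1_WD$, restricted to coefficients in $[-2M,2M]$. Then $\xi_t=D_W\zeta_t$, and therefore
\begin{align}\label{eq:equiv}
 \widehat T_W(X)=T_W(X)+D_W\,\calE(D_W^*XD_W)\,D_W^* .
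\end{align}
Here $T_W$ is defined like $T$, with $1_Wa_j$ in place of $a_j$. Lemma \ref{lem:moments} gives $\norm{\widehat T_W-T_W}\lap\delta$.

Consider a self-adjoint operator of norm one on $\calX$ that lives on the matrices supported in $I\times I$, for an interval $I$. The sum of all its translates has norm at most $\abs{I}$, because each matrix entry belongs to at most $\abs{I}$ translates of $I\times I$. It follows that $\widehat T$ is within $\lap\delta$ of $\abs{W}^{-1}\sum_tT_{t+W}$.

Each atom lives on an interval of length $N$, which is contained in exactly $\abs{W}-N+1$ translates of $W$. These terms contribute $(1-\frac{N-1}{\abs{W}})T$. The other nonzero terms come from atoms that are cut by an endpoint of the window. For any family of vectors with Gram matrix $G'$, the operator defined like $T$ has the same norm as the matrix $((G'_{jl})^2)$, and this is at most $\max_j\sum_l(G'_{jl})^2\leq\norm{G'}^2$. Hence $\norm{T}\lap1$, and the atoms cut by one endpoint contribute an operator of norm $\lap1$ that lives on an interval of length $N$. Summing over translates, we obtain $\norm{\widehat T-T}\lap\delta+N/M=2\delta$.

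For \eqref{eq:fine}, translate $W'$ to $W$. Then $b_i$ becomes an atom $a_j$ with $j=(i,-t)$. By \eqref{eq:equiv}, the vector to be bounded is $D_W\calE(\phi\phi^*)\phi$ with $\phi=D^*f$. The vector $\phi^\circ=G^\circ e_j$ is deterministic and supported in $[-2M,2M]$, and $\norm{\phi-\phi^\circ}\lap\norm{f-a_j}+\eta$. Both vectors have norm $\lap1$. By Lemma \ref{lem:moments} and a union bound over $j$,
\[
 \norm{\calE(\phi\phi^*)\phi}\lap\norm{\calE(\phi^\circ\phi^{\circ*})\phi^\circ}+\norm{\calE}\,\norm{\phi-\phi^\circ}\lap\eta+\delta\norm{f-a_j}.\qedhere
\]
\end{proof}

\subsection{Estimating the Filters}

Gaussian rounding applied directly to $\widehat T$ would need a number of trials exponential in $r$, since the atoms are $r$-fold redundant. We therefore first build a tensor whose components are close to the matrices $A_j$ and have bounded redundancy.

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
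Let $\calA:\R^J\to\calX$ have the columns $A_j$, so that $T=\calA\calA^*$ and $\norm{\calA}\lap1$. Put $\bar a_j=a_j/\norm{a_j}$ and $\bar A_j=\bar a_j\bar a_j^*$. For $X,Y\in\calX$, let $X\otimes Y$ be the operator $\sprod{Y,\cdot}X$, and let $\calL_X$ be left multiplication by $X$.

\emph{Lifting.} For all $X\in\calX$,
\[
 \norm{\calL_XT}_F^2\leq\norm{\calA}^2\sum_j\norm{Xa_j}^2\norm{a_j}^2\lap\norm{X}_F^2 .
\]
By semidefinite programming, find a self-adjoint $T'$ with
\[
 \norm{T'-\widehat T}\lap\delta,\qquad \norm{\calL_XT'}_F\lap\norm{X}_F\quad\text{for all }X,
\]
where the implied factors are chosen so that $T$ is feasible. Both constraints bound the norm of a matrix that depends affinely on $T'$. From
\[
 T'\calL_XT'-T\calL_XT=(T'-T)\calL_XT'+(\calL_{X^*}T)^*(T'-T)
\]
we see that the left side has Frobenius norm $\lap\delta\norm{X}_F$. The entries of $\calA^*\calL_X\calA$ are $(a_j^*Xa_l)\sprod{a_j,a_l}$. By \eqref{eq:atoms}, its off-diagonal part has Frobenius norm $\lap\delta\norm{D^*XD}_F\lap\delta\norm{X}_F$. Thus
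\begin{align}\label{eq:lift}
 \Big\Vert T'\calL_XT'-\sum_j\norm{a_j}^2\sprod{A_j,X}\,A_j\otimes A_j\Big\Vert_F\lap\delta\norm{X}_F .
\end{align}

\emph{Removing the redundancy.} Let $P$ be the spectral projection of $T'$ for the eigenvalues up to $4\gamma^{-2}+1$, and put $B_j=PA_j$. The vector $TA_j-\norm{a_j}^4A_j=\sum_{l\neq j}G_{jl}^2A_l$ has norm $\lap\delta$, and $\norm{a_j}^4\leq4\gamma^{-2}$. Hence
\begin{align}\label{eq:B}
 \norm{A_j-B_j}_F\leq\norm{(T'-\norm{a_j}^4)A_j}_F\lap\delta,\qquad \Big\Vert\sum_jB_j\otimes B_j\Big\Vert=\norm{PTP}\lesssim1 .
\end{align}
Define $\Phi_0(X)=\sum_j\norm{a_j}^2\sprod{B_j,X}\,B_j\otimes B_j$. By \eqref{eq:lift}, it differs from the known operator $PT'\calL_{PX}T'P$ by $\lap\delta\norm{X}_F$ in Frobenius norm. For any orthonormal basis $(E_m)$ of $\calX$,
\[
 \sum_m\Phi_0(E_m)^2=\sum_{j,l}\norm{a_j}^2\norm{a_l}^2\sprod{B_j,B_l}^2\,B_j\otimes B_l .
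\]
By \eqref{eq:B}, the coefficient matrix has row sums $\lesssim1$, so this operator has norm $\lesssim1$. Consider the semidefinite program that asks for a linear map $\Phi$ with self-adjoint values satisfying these two bounds in place of $\Phi_0$. It is feasible, and any solution obeys
\begin{align}\label{eq:Phi}
 \norm{\Phi(X)-\Phi_0(X)}\lap\delta\norm{X}_F,\qquad \Big\Vert\sum_m\Phi(E_m)^2\Big\Vert\lesssim1 .
\end{align}

\emph{Rounding.} Draw a standard Gaussian $X\in\calX$, and let $Y\in\calX$ be a unit eigenvector for the largest eigenvalue of $\Phi(X)$. Fix $j$, and write $X=\xi\bar A_j+X'$ with $X'\perp\bar A_j$. Then $\xi$ and $X'$ are independent. For $l\neq j$ we have $\abs{\sprod{B_l,\bar A_j}}\lap\delta$. So \eqref{eq:B} and \eqref{eq:Phi} give
\[
 \big\Vert\Phi(\bar A_j)-\norm{a_j}^8\,\bar A_j\otimes\bar A_j\big\Vert\lap\delta .
\]
By Theorem \ref{th:tools}(ii), $\norm{\Phi(X')}\lesssim\sqrt{\log q}$ with probability at least $\frac12$. For a constant $R\geq 1$, we have $\xi\geq R\sqrt{\log q}$ with probability at least $q^{-R^2}$. If $R=R(\gamma)$ is large and both events occur, eigenvector perturbation applied to $\Phi(X)/\xi$ gives
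\begin{align}\label{eq:hit}
 \min_\pm\norm{Y\pm\bar A_j}_F\leq\gamma^4/100 .
\end{align}
We make $\lceil q^{R^2+1}\rceil$ independent trials. W.h.p., \eqref{eq:hit} then occurs at least once for every $j\in J$.

\emph{Testing.} Accept a trial if the two largest singular values of the matrix $\widehat T(Y)$ differ by at least $\gamma^2/8$. In that case, let $f$ be its leading left singular vector. To analyse the test, write
\[
 T(Y)=\sum_ld_l\bar A_l,\qquad d_l=\norm{a_l}^4\sprod{\bar A_l,Y},\qquad \norm{d}\lap1 .
\]
The terms with $\abs{d_l}<\delta^{1/3}$ sum to a matrix of operator norm $\lap\delta^{1/3}$. There are $\lap\delta^{-2/3}$ other terms. By \eqref{eq:atoms}, the Gram matrix of their vectors $\bar a_l$ is within $\lap\delta^{1/3}$ of the identity. The polar decomposition replaces these vectors by orthonormal vectors $o_l$, and changes the matrix that has them as columns by $\lap\delta^{1/3}$. Therefore
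\[
 \Big\Vert\widehat T(Y)-\sum_{\abs{d_l}\geq\delta^{1/3}}d_l\,o_lo_l^*\Big\Vert\lap\delta^{1/3}.
\]
By singular vector perturbation, every accepted $f$ is within $\lap\delta^{1/3}$ of $\pm\bar a_l$, where $l$ maximizes $\abs{d_l}$. Under \eqref{eq:hit} we have $\abs{d_j}\geq0.24\gamma^2$ and $\abs{d_l}\leq0.05\gamma^2$ for $l\neq j$. Such a trial is accepted and yields $\pm\bar a_j$.

Since $\abs{\sprod{\bar A_l,T\bar A_l}-\norm{a_l}^4}\lap\delta$, multiplying $f$ by $\sprod{ff^*,\widehat T(ff^*)}^{1/4}$ gives a vector within $\lap\delta^{1/3}$ of $\pm a_l$. By \eqref{eq:atoms}, two such vectors belong to the same filter exactly when some shift of one has inner product at least $\gamma/4$ in modulus with the other. Keep one vector from each of the $r$ classes. Shift it so that $[0,N)$ carries the most energy among all intervals of length $N$. This interval must meet the support of the approximated atom, which gives $\abs{t_i}<N$.
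\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:refine}]
Let $b'\in\calC$, $D'=D(b')$ and $\epsilon=\norm{b'-b}\leq\delta^{1/4}$. The starting point satisfies this bound. Fix $i$. Let $d$ and $d'$ be the vectors $D^*b_i'$ and $D'^*b_i'$, with the entry $(i,0)$ set to zero. By \eqref{eq:atoms} and \eqref{eq:swap},
\[
 \norm{d}_\infty+\norm{d'}_\infty\lap\delta^{1/4},\qquad \norm{d'}\lap1,\qquad \norm{d-d'}\leq\norm{D'}\,\epsilon\lap\epsilon .
\]
With cubes taken entrywise, it follows that
\[
 \norm{Dd^3-D'd'^3}\leq\norm{D}\,\norm{d^3-d'^3}+\epsilon\,\norm{d'^3}_1\lap\delta^{1/4}\epsilon .
\]
Together with \eqref{eq:fine}, this gives $\norm{\psi_i-\sprod{b_i,b_i'}^3b_i}\lap\eta+\delta^{1/4}\epsilon$. The map $\psi\mapsto\sprod{\psi,b_i'}^{-3/4}\psi$ sends $\sprod{b_i,b_i'}^3b_i$ to $b_i$. Since $\sprod{b_i,b_i'}\geq\gamma/4$, it has Lipschitz constant $\lesssim1$ on a ball of constant radius around that point. Projection onto $\calC$ does not increase the distance to $b$. The new error is thus at most $\Lambda^{C'}\eta+\epsilon/2$, which is again at most $\delta^{1/4}$. After $\lceil\log_2q\rceil$ updates it is at most $2\Lambda^{C'}\eta+1/q\lap\eta$.
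\end{proof}

\subsection{The Dual Certificate and Exact Recovery}

Let $\Gamma=G^\circ_{\calS\calS}$ and $c_0=\gamma^2/2$. Let $\calS_0=\{j\in\calS:\abs{z_j}<\tau\}$ be the set of small spikes, and let $\calS'$ be an independent copy of $\calS$.

\begin{lem}\label{lem:cert}
The following statements hold w.h.p.
\begin{enumerate}[(i)]
\item The principal submatrix of $G^\circ$ on $\calS\cup\calS'$, and hence $\Gamma$, has its spectrum in $[c_0,1/c_0]$. Moreover, $\loc{\Gamma^{-1}x}\lesssim\loc{x}$ for all $x\in\R^\calS$.
\item The number $\beta=\max_{j\notin\calS}\norm{G^\circ_{\calS j}}$ satisfies $\beta^2\log q\lesssim c$.
\item The vector $x^\circ=\Gamma^{-1}\sgn z\in\R^\calS$ satisfies $\norm{x^\circ}_\infty+[x^\circ]\lap1$, and $\abs{(G^\circ x^\circ)_j}\leq\frac14$ for $j\notin\calS$.
\item Every interval of length $M$ contains $\lesssim\log q$ elements of $\calS_0$, and $\abs{\calS_0}\lap\delta q/M$.
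\end{enumerate}
\end{lem}

\begin{proof}
(i) The set $U=\calS\cup\calS'$ has density $\vartheta=1-(1-\theta)^2\leq\min(2\theta,1-\gamma^2)$.

Let $r=1$. The matrix $H=\id-G^\circ$ satisfies $0\preceq H\preceq\id$ and $H_{jj}\leq\delta$. The norm of $H_{UU}$ equals that of $\sum_{j\in U}H^{1/2}e_je_j^*H^{1/2}$. This is a sum of independent semidefinite terms of norm at most $\delta$, and its mean is $\vartheta H$. By Theorem \ref{th:tools}(i), w.h.p.\ $\norm{H_{UU}}\leq\vartheta+\gamma^2/2\leq1-c_0$.

Let $r\geq2$, and let $H$ be the off-diagonal part of $G^\circ$. Its entries are at most $2r\delta$ in modulus, and $\norm{H}\leq r$. Its columns have norm $\lesssim\sqrt r$, because $(G^\circ)^2\preceq rG^\circ$. Apply Theorem \ref{th:tools}(iii) with $p$ a large multiple of $\log q$, and then Markov's inequality. By (c), w.h.p.\ $\norm{H_{UU}}\lesssim\Lambda\delta+\sqrt c$, so that $\norm{H_{UU}}\leq\gamma/4$. The diagonal of $G^\circ$ lies in $[\gamma/2,2/\gamma]$, and the bound on the spectrum follows.

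In both cases, $\Gamma^{-1}=c_0\sum_{n\geq0}(\id-c_0\Gamma)^n$. The $n$th power has bandwidth $nM$ and norm at most $(1-c_0^2)^n$. Now sum \eqref{eq:band} over $n$.

(ii) We have $\sum_{l\neq j}(G^\circ_{jl})^2\leq G_{jj}^\circ(r-G_{jj}^\circ)\lesssim r-1+\delta$, and each term is at most $(2r\delta)^2$. Bernstein's inequality gives $\beta^2\lesssim\theta(r-1+\delta)+r^2\delta^2\log q$. Now use (c).

(iii) Given $\calS$, the signs are independent and uniform. The entries of $x^\circ$, the numbers $(\theta M)^{-1/2}\widehat{1_Ix^\circ_i}(\omega)$, and the entries of $G^\circ x^\circ$ outside $\calS$ are linear forms in the signs. Their coefficient vectors have norms $\lesssim1$, $\lap1$ and $\lesssim\beta$, respectively. Hoeffding's inequality and (ii) give the claim if $c$ is small.

(iv) By (d), each index lies in $\calS_0$ with probability at most $\delta/M$, independently of the others. The claims follow from Chernoff's inequality, since $r\delta\leq1\leq\delta q/M$.
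\end{proof}

The next lemma says that a change of the filters cannot be compensated by a change of the amplitudes, except through scaling. Comparing two independent supports lets us prove this for densities close to one.

\begin{lem}\label{lem:trans}
W.h.p., all $u\in\calH^r$ supported in $[-2M,2M]$ satisfy
\[
 \dist\big(D(u)z,\,D\R^\calS\big)^2\gtrsim\frac{\theta q}{r}\sum_{i\in[r]}\dist(u_i,\R b_i)^2 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:white} and the substitution $u\to O^{-1}u$, it suffices to treat $D^\circ$ and $b^\circ$. Adding multiples of $b_i^\circ$ to $u_i$ changes neither side, so we assume $u_i\perp b_i^\circ$. Let $P$ be the projection onto the orthogonal complement of $D^\circ\R^\calS$, and write $a_j^\circ=D^\circ e_j$.

\emph{The mean.} Fix $j\in J$ and a unit vector $f\perp a_j^\circ$, and condition on $j\in\calS\cap\calS'$. This event has probability at least $q^{-2}$, so Lemma \ref{lem:cert}(i) still holds w.h.p. Let $x\in\R^\calS$ be the minimizer of $\norm{f-D^\circ x}$ of least norm, and let $d$ be the minimum. Define $x'$ and $d'$ likewise for $\calS'$. Then
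\[
 1\leq\norm{f-x_ja_j^\circ}\leq d+\sqrt r\,\norm{x_{\calS\setminus\{j\}}} .
\]
On the event of Lemma \ref{lem:cert}(i),
\[
 \sqrt{c_0}\,\norm{x_{\calS\setminus\calS'}}\leq\sqrt{c_0}\,\norm{x-x'}\leq\norm{D^\circ(x-x')}\leq d+d' .
\]
Given $\calS$, the variable $\norm{x_{\calS\setminus\calS'}}^2$ is at most $\norm{x_{\calS\setminus\{j\}}}^2$, and its mean is $1-\theta\geq\gamma$ times this bound. It is therefore at least $\gamma/2$ times the bound with probability at least $\gamma/2$. Combining these facts, $d+d'\gtrsim r^{-1/2}$ with probability at least $\gamma/4$. Since $d$ and $d'$ have the same law,
\[
 \E\big[\norm{Pf}^2\ \big\vert\ j\in\calS\big]\gtrsim1/r .
\]
The amplitudes are independent of each other and of $\calS$, with mean zero and variance one. Hence
\begin{align}\label{eq:mean}
 \E\norm{PD(u)z}^2=\theta\sum_{(i,t)\in J}\E\big[\norm{Pu_i(\cdot-t)}^2\ \big\vert\ (i,t)\in\calS\big]\gtrsim\frac{\theta q}{r}\norm{u}^2 .
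\end{align}

\emph{Concentration.} We replace $P$ by a banded operator. Let $D^\circ_\calS$ consist of the columns of $D^\circ$ indexed by $\calS$. Put $m=\lceil\Lambda/c_0\rceil$ and $Q=(\id-r^{-1}D_\calS^\circ D_\calS^{\circ*})^m$. For every $\calS$ we have $\norm{Q}\leq1$ and $\norm{Qf}\geq\norm{Pf}$ for all $f$. On the event of Lemma \ref{lem:cert}(i), also $\norm{Qf}^2\leq\norm{Pf}^2+q^{-2}\norm{f}^2$.

Let $F_t$ be the matrix of the quadratic form $u\mapsto\norm{(QD(u)z)(t)}^2$. It is determined by $z$ within distance $\ell=(m+2)M\lap M$ of $t$. By \eqref{eq:band}, \eqref{eq:flat} and \eqref{eq:zflat}, Lemma \ref{lem:blocks} applies with $R=\theta M$. So w.h.p., uniformly in $u$, the number $\norm{QD(u)z}^2$ is within $\lap\eta\,\theta q\norm{u}^2$ of its mean. That mean is at least the left side of \eqref{eq:mean}. Since $\norm{D(u)z}^2\lap\theta q\norm{u}^2$, returning from $Q$ to $P$ costs only $\lap q^{-2}\theta q\norm{u}^2$.
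\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
We work on the events above, and the rest of the argument is deterministic. Choose $C_1\geq0$ so that $\norm{b^{(0)}-\tilde b}\leq\epsilon_0$. Assume that $b'=b^{(n)}\in\calC'$ satisfies $\norm{b'-\tilde b}\leq\epsilon=\epsilon_n$. Put $D'=D(b')$, $\lambda=\lambda_n$ and $u^\star=\tilde b-b'\in\calB'$. Then
\[
 y=D'\tilde z+D(u^\star)\tilde z,\qquad \norm{b'-b}\lap\eta,\qquad \lambda\lap\tau\delta .
\]
By \eqref{eq:onS}, \eqref{eq:scales} and Lemma \ref{lem:cert}(i),
\begin{align}\label{eq:inj}
 \norm{(D'-D)x}\lap\delta\norm{x},\qquad \norm{D'x}\gtrsim\norm{x}\qquad(x\in\R^\calS).
\end{align}
The matrix $K=D'^*D'-G^\circ$ is block circulant, and its column $(i,0)$ is
\[
 D'^*(b_i'-b_i)+D(b'-b)^*b_i+(G-G^\circ)e_{(i,0)} .
\]
This column is supported in $[-4M,4M]$, and it has norm $\lap\eta$ by \eqref{eq:swap}. Regarding these columns as $\R^r$-valued filters, we get from \eqref{eq:flat} and \eqref{eq:scales} that
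\begin{align}\label{eq:K}
 \loc{Kx}\lap\delta\,[x]\qquad(x\in\R^J).
\end{align}

\emph{The signal update.} Let $x\in\R^\calS$ minimize
\[
 \tfrac12\norm{y-D'x}^2+\lambda\sum_{j\in\calS\setminus\calS_0}x_j\sgn z_j+\lambda\sum_{j\in\calS_0}\abs{x_j} .
\]
A minimizer exists by \eqref{eq:inj}. We show that it solves \eqref{eq:lasso}, with the certificate $\sigma=\lambda^{-1}D'^*(y-D'x)$. By optimality, $\sigma_j=\sgn z_j$ on $\calS\setminus\calS_0$, while on $\calS_0$ the number $\sigma_j$ is a subgradient of $\abs{\cdot}$ at $x_j$. Define $e\in\R^\calS$ by $x=\tilde z-\lambda(x^\circ+e)$. Then
\begin{align}\label{eq:sigma}
 \sigma=G^\circ x^\circ+G^\circ e+f,\qquad f=\lambda^{-1}D'^*D(u^\star)\tilde z+K(x^\circ+e).
\end{align}
By \eqref{eq:band}, \eqref{eq:flat} and \eqref{eq:zflat}, $\loc{D'^*D(u^\star)\tilde z}\lap\sqrt{\theta M}\,\epsilon$. Choose $C_2\geq0$ so that this is at most $\lambda/8$. With \eqref{eq:K}, \eqref{eq:onS} and Lemma \ref{lem:cert}(iii), we obtain
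\[
 \loc{f}\leq\tfrac18+\Lambda^{C'}\delta\,(1+\loc{e}).
\]
On $\calS$, equation \eqref{eq:sigma} reads $\Gamma e=(\sigma_\calS-\sgn z)-f_\calS$. The vector $\sigma_\calS-\sgn z$ is supported in $\calS_0$ and bounded by $2$. Parts (i) and (iv) of Lemma \ref{lem:cert} give $\loc{e}\lesssim\sqrt{\log q}+\loc{f}$. The two inequalities together imply
\[
 \loc{e}\lesssim\sqrt{\log q},\qquad \loc{f}\leq\tfrac14 .
\]
For $j\notin\calS$ we get $\abs{(G^\circ e)_j}\lesssim\beta\loc{e}\lesssim\sqrt c$, and hence $\abs{\sigma_j}\leq\frac34$ if $c$ is small. Furthermore,
\begin{align}\label{eq:xerr}
 \norm{x-\tilde z}_\infty+[x-\tilde z]\lap\lambda\lap\tau\delta .
\end{align}
On $\calS\setminus\calS_0$ we have $\abs{\tilde z_j}\geq\tau/2$, so $\sgn x_j=\sgn z_j$ there. Thus $\sigma$ is a subgradient of $\norm{\cdot}_1$ at $x$, and $x$ solves \eqref{eq:lasso}. All solutions have the same residual, hence the same $\sigma$, and so they vanish outside $\calS$. By \eqref{eq:inj}, $x^{(n)}=x$.

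\emph{The filter update.} We first claim that
\begin{align}\label{eq:lower}
 \dist\big(D(u)x,\,D'\R^\calS\big)\gtrsim\sqrt{\theta q/r}\,\norm{u}\qquad(u\in\calB').
\end{align}
Let $x'\in\R^\calS$ attain the distance. By \eqref{eq:inj} and \eqref{eq:flat}, $\norm{x'}\lesssim\norm{D(u)x}\lap\sqrt{\theta q}\,\norm{u}$. By \eqref{eq:inj} and \eqref{eq:xerr}, the vector $D(u)x-D'x'$ then differs from $D(u)\tilde z-Dx'$ by $\lap\delta\sqrt{\theta q}\,\norm{u}$. Since $u_i\perp b_i^{(0)}$, we have $\dist(u_i,\R b_i)\geq\norm{u_i}/2$. Now \eqref{eq:lower} follows from Lemma \ref{lem:trans}, applied to $(u_i/\alpha_i)_i$.

Let $\calS_1=\calS\setminus\supp x$ be the set of missed spikes. It is contained in $\calS_0$, and $\abs{\tilde z_j}\lap\lambda$ on it. We have $y-D(u^\star)x=D'\tilde z+D(u^\star)(\tilde z-x)$. The objective of \eqref{eq:ls} at $u^\star$ is therefore at most
\begin{align}\label{eq:res}
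 \norm{D'\tilde z_{\calS_1}}+\norm{D(u^\star)(\tilde z-x)}\lap\lambda\sqrt{\delta q/M}+\sqrt{\theta q}\,\lambda\epsilon\lap\sqrt{\delta}\,\sqrt{\theta q}\;\epsilon .
\end{align}
Here we used Lemma \ref{lem:cert}(iv), \eqref{eq:flat} and \eqref{eq:xerr}. The objective at $u^{(n)}$ is no larger. By the triangle inequality and \eqref{eq:lower}, $\norm{u^{(n)}-u^\star}\lap\sqrt\delta\,\epsilon$, so this error is at most $\epsilon/2$. Since $\tilde b\in\calC'$, we get $\norm{b^{(n+1)}-\tilde b}\leq\epsilon_{n+1}$. This closes the induction.

\emph{The original filters.} By \eqref{eq:iso}, \eqref{eq:flat} and \eqref{eq:xerr}, $\norm{D(w')x}\gtrsim\sqrt{\theta q}\,\norm{w'}$ for all tuples $w'$ of scalar filters supported in $[-2M,2M]$. The residual of $\tilde w$ is $\norm{D(\tilde w)(\tilde z-x)}\lap\lambda\sqrt{\theta q}\,\norm{\tilde w}$. Hence $\norm{w^{(n)}-\tilde w}\lap\lambda\norm{\tilde w}$.
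\end{proof}

\subsection{Noise and Random Filters}\label{sec:noise}

\begin{proof}[Proof of Theorem \ref{th:main} for noisy data]
The probabilistic estimates on $z$ do not involve the noise. We go through the places where the data enter. Put $\varsigma=q^{-4}\varepsilon$.

For $p$ supported in $[0,L)$, we have $\norm{p*\nu}\leq\sqrt L\,\norm{p}\,\norm{\nu}\leq\sqrt L\,\varsigma\norm{p}_w$. The quadratic form in Step 1 thus changes by a relative amount less than $\eta$, and Lemma \ref{lem:white} remains valid. The whitened data are $y=Dz+y_\nu$, with $\norm{y_\nu}^2\leq2rL\varsigma^2\leq q\varsigma^2$.

The windows of $Dz$ have norm $\lap\sqrt{\theta M}$, which is at most $\sqrt q$. Since $\abs{\kappa}\gtrsim1/q$, the operator $\widehat T_W$ changes by $\lesssim q\cdot q^{3/2}\cdot\sqrt q\,\varsigma\leq\eta$. So Lemma \ref{lem:cum} remains valid, and with it Lemmas \ref{lem:decomp} and \ref{lem:refine}.

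In every iteration of Step 5 that is carried out, $\epsilon_n\geq\varepsilon/(2q)$, and hence $\norm{y_\nu}\leq\epsilon_n/q$. The vector $f$ in \eqref{eq:sigma} gains the term $\lambda^{-1}D'^*y_\nu$, of norm at most $2\sqrt r/q\leq\delta$. The left side of \eqref{eq:res} gains $\norm{y_\nu}$. Both terms are absorbed by the existing bounds. The residual in the final least squares problem gains $\norm{\nu}\leq\varsigma\norm{w}$, which adds $\lesssim\varsigma$ to the relative error of $w^{(n)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
Write $\hat w(\omega)=(\hat w_i(\omega))_{i\in[r]}$. This vector is almost surely nonzero, and its law is invariant under permutations and sign changes of the coordinates. Hence $\E\Pi_{il}(t)$ equals $1/r$ if $i=l$ and $t=0$, and it vanishes otherwise.

For $\varsigma>0$, add $\varsigma^2$ to the denominator in the definition of $\Pi_{il}(t)$, and call the result $\Pi^\varsigma_{il}(t)$. Then
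\[
 \abs{\Pi_{il}(t)-\Pi_{il}^\varsigma(t)}\leq\Psi:=\frac1q\sum_\omega\frac{\varsigma^2}{\norm{\hat w(\omega)}^2+\varsigma^2} .
\]
The real or the imaginary part of $\hat w_1(\omega)$ is a Gaussian of variance at least $\frac12$, so $\E\Psi\lesssim\varsigma$. The summands of $\Psi$ and of $\Pi^\varsigma_{il}(t)$ are Lipschitz functions of $\hat w(\omega)$, with constant $\lesssim1/\varsigma$. By Parseval's identity, their averages are Lipschitz functions of $w$ with the same constant. Gaussian concentration and a union bound give, w.h.p.,
\[
 \max_{i,l,t}\abs{\Pi_{il}(t)-\E\Pi_{il}(t)}\lesssim\varsigma+\varsigma^{-1}\sqrt{\log(q)/k}.
\]
Take $\varsigma=(\log(q)/k)^{1/4}$. For $k\geq\delta^{-5}$ and $C$ large, the maximum is at most $\delta$. This implies (b).
\end{proof}

\end{document}
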